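# Properties QT and PH under non-central extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tao and Wan determined when a central extension has property QT or property PH. We remove the centrality hypothesis. Property QT passes to the quotient by every normal subgroup without non-abelian free subgroups, and we determine exactly which extensions with such a kernel have QT. Property PH passes to the quotient by every virtually solvable normal subgroup of finite Prüfer rank, and we determine exactly which extensions with finitely generated abelian kernel have PH, for arbitrary monodromy. We also answer four questions of Tao and Wan.

## 1. Introduction

All actions are isometric. Hyperbolic spaces are geodesic but need not be proper. The *displacement* of an action with basepoint $o$ is the function $g\mapsto d(o,go)$. We write $f\preceq f'$ if $f\le Cf'+C$ for some $C$, and call $f,f'$ *comparable* if $f\preceq f'\preceq f$.

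A group has **PH** if some finite-index subgroup has finitely many cobounded actions on hyperbolic spaces such that the sum of the displacements has finite sublevel sets. A finitely generated group has **QT** if some finite-index subgroup has finitely many cobounded actions on quasi-trees such that the sum of the displacements is comparable to word length. These are equivalent to the original definitions in [TW] and [BBF]; see [Bu, Theorem 6.1] and [TW, §1.2, Lemma 3.2]. Both properties are commensurability invariants.

### Previous results

The best extension theorem known to us is the following.

**Theorem TW** (Tao–Wan [TW, Theorem 1.1]). *Let $1\to Z\to E\to G\to1$ be a central extension. Then $E$ has PH (resp. QT) if and only if $Z$ is finitely generated, $G$ has PH (resp. QT), and the Euler class is bounded.*

Fournier-Facio, Mangioni and Sisto [FMS] proved an analogue for hierarchically hyperbolic groups, also for central extensions. Beyond the central case, the known results concern particular classes of groups.

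- A group with QT is virtually abelian if it has subexponential growth or is solvable of finite virtual cohomological dimension (Han–Nguyen–Yang [HNY]). The same holds if it is amenable with no infinite locally finite subgroup (Cui–Wan [CW, Proposition 1.5]).
- Cui and Wan prove a Tits alternative for products of *proper* quasi-trees [CW, Theorem 1.2].
- Button [Bu] gives an obstruction to QT for generalised Baumslag–Solitar groups with infinite monodromy.
- The groups $BS(1,n)$, $n\ge2$, and the fundamental groups of Anosov mapping tori have PH but not QT [TW].

### New results

**Theorem A.** *Let $1\to N\to E\to G\to1$ be exact.*

1. *If $E$ has QT and $N$ has no non-abelian free subgroup, then $G$ has QT.*
2. *If $E$ has PH and $N$ is virtually solvable of finite Prüfer rank, then $G$ has PH.*

The class of kernels in (1) is the largest subgroup-closed class for which the statement holds. Statement (2) fails for abelian kernels of infinite rank. Both facts are shown in Section 6.

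An *ascending decomposition* of $E$ is a pair $(B,t)$, with $B\le E$ and $t$ of infinite order, such that $t^{-1}Bt\le B$ and $E=\big(\bigcup_k t^kBt^{-k}\big)\rtimes\langle t\rangle$. In other words, it expresses $E$ as an ascending HNN extension of $B$.

**Theorem B.** *Let $1\to N\to E\to G\to1$ be exact, where $N$ has no non-abelian free subgroup. Then $E$ has QT if and only if $E$ is finitely generated, $G$ has QT, and the following hold after replacing $E$ by some finite-index subgroup and $N$ by its intersection with that subgroup.*

*(a) The torsion elements of $N$ form a locally finite subgroup $L$. The group $N/L$ is finitely generated and central in $E/L$, and this central extension has bounded Euler class.*

*(b) There are ascending decompositions $(B_1,t_1),\dots,(B_p,t_p)$ of $E$, with $p\ge0$, such that $L\cap B_1\cap\dots\cap B_p$ is finite and each index $[L\cap B_j:L\cap t_j^{-1}B_jt_j]$ is finite.*

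If $N$ is central, (b) just says that $L$ is finite. If $N$ is torsion-free, (b) is vacuous and the extension must be virtually central. A lamplighter group satisfies (b) with $L$ infinite and $p=2$. The case $N=E$ characterises all QT groups without non-abelian free subgroups.

Call a linear map *expanding* if all its eigenvalues have modulus greater than $1$.

**Theorem C.** *Let $1\to A\to E\to G\to 1$ be exact, with $A$ finitely generated abelian. Put $V=A\otimes\mathbb R$, and let $e\in H^2(G;V)$ be the class of the extension. Then $E$ has PH if and only if $G$ has PH and there are a finite-index subgroup $G_0\le G$ and a decomposition of $G_0$-modules $V=V_0\oplus\dots\oplus V_p$ with the following properties. Here $e_j\in H^2(G_0;V_j)$ are the components of $e$.*

*(i) $G_0$ acts trivially on $V_0$, and $e_0$ is bounded.*

*(ii) For each $j\ge1$, the group $G_0$ acts coboundedly on a hyperbolic space $Y_j$, fixing the attracting point of a loxodromic element that is expanding on $V_j$. Moreover, the representation $\rho_j$ on $V_j$ and some cocycle $\omega_j$ representing $e_j$ are such that $\rho_j(P)$ and $\omega_j(P\times P)$ are bounded whenever $P\subset G_0$ has bounded displacement in $Y_j$.*

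For a central extension only $V_0$ occurs. A virtually polycyclic kernel is handled by applying Theorem C along a characteristic series. For other kernels of finite rank we prove Theorem A(2), but give no converse.

**Theorem D.** *Questions 7.1–7.4 of [TW] have negative answers.*

1. *PH does not imply finite generation.*
2. *A finitely generated group with PH from focal and lineal actions need not be amenable.*
3. *The Leary–Minasyan group does not have PH, so PH is not a quasi-isometry invariant.*
4. *A finitely generated group with PH can have a quadratically distorted element.*

The main obstacle in Theorem A is that a non-central kernel can be horocyclic in several factors at once. An element of the quotient then has a short lift for each factor separately, but we need one lift that is short in all of them. We obtain it from a simultaneous approximation theorem (Proposition 3.4), whose hypothesis we verify by an entropy count. Theorem TW is used for the central part of the kernel that remains.

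## 2. Weights

"Quasimorphism" always means homogeneous quasimorphism. Quasimorphisms are conjugation invariant, restrict to homomorphisms on amenable subgroups, and descend to the quotient by any normal subgroup on which they vanish [Ca].

The following notion is a coarse relative of Brown's HNN valuations [Br] and of the pseudo-valuations of [ABR].

**Definition.** A *weight* on a group $\Gamma$ is a pair $(m,\beta)$, where $m:\Gamma\to[0,\infty)$ and $\beta$ is a non-zero quasimorphism, such that for some $c$ at least the defect of $\beta$,

$$m(gh)\le\max\{m(g),\,\beta(g)+m(h)\}+c,\tag{W1}$$

$$|m(g^{-1})-m(g)+\beta(g)|\le c.\tag{W2}$$

Its *length* is $\ell(g)=m(g)+m(g^{-1})$.

The axioms give $|\ell-(2m-\beta)|\le c$, $|\beta|\le\ell+c$ and $\ell(gh)\le \ell(g)+\ell(h)+4c$. Applying (W1) twice gives

$$m(gxg^{-1})\le\max\{m(g),\,\beta(g)+m(x)\}+|\beta(x)|+3c.\tag{2.1}$$

If $\beta(g)\le -c$, then (W1) gives $m(g^{k+1})\le\max\{m(g)+c,\,m(g^k)\}$, so $m(g^k)$ is bounded for $k\ge0$. For any $t$ with $\beta(t)\ne0$, apply this to a power of $t$ and use (W2). We get

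$$m(t^k)=\max\{0,k\beta(t)\}+O_t(1)\qquad(k\in\mathbb Z).\tag{2.2}$$

Hence, for such $t$, there is a constant $c_t\geq m(1)$ with

$$m(t^kxt^{-k})\le\max\{0,\,m(x)+k\beta(t)\}+|\beta(x)|+c_t\qquad(k\in\mathbb Z,\ x\in\Gamma).\tag{2.3}$$

**Lemma 2.1.**

1. *Suppose $\Gamma$ acts coboundedly on a hyperbolic space $X$ and fixes $\xi\in\partial X$. Then the displacement is within bounded distance of the length of a weight $(m,\beta)$. Moreover $\beta(t)>0$ exactly when $t$ is loxodromic with attracting point $\xi$.*
2. *Conversely, the length of any weight is comparable to the displacement of a cobounded action on a hyperbolic space. In this action every $t$ with $\beta(t)>0$ is loxodromic, and $\Gamma$ fixes its attracting point.*

*Proof.* (1) Choose $z_k\to\xi$ and put $b(x)=\limsup_k\,(d(o,z_k)-d(x,z_k))$. This function is $1$-Lipschitz and unbounded. The Busemann quasimorphism $\beta$ satisfies $b(gx)=\beta(g)+b(x)+O(1)$ and detects loxodromic elements as stated [CCMT, §3]. It is non-zero by coboundedness.

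Put $J(x,y)=\frac12(d(x,y)+b(x)+b(y))$. For large $k$, the Gromov product $(x|y)_{z_k}$ equals $d(o,z_k)-J(x,y)+O(1)$. Hyperbolicity therefore gives

$$J(x,z)\le\max\{J(x,y),J(y,z)\}+O(1).\tag{2.4}$$

Since $J(gx,gy)=J(x,y)+\beta(g)+O(1)$, the function $m(g)=J(o,go)$ is as required.

(2) Define a left-invariant metric on $\Gamma$ by $d(x,y)=\ell(x^{-1}y)+4c+1$ for $x\ne y$. Put $J(x,y)=\beta(x)+m(x^{-1}y)$. Up to bounded errors, $J$ is symmetric, satisfies (2.4), and $d(x,y)=2J(x,y)-\beta(x)-\beta(y)$. We have

$$J(x,y)+J(z,w)\le\max\{J(x,z)+J(y,w),\ J(x,w)+J(y,z)\}+O(1).$$

Indeed, by symmetry we may assume that $J(x,z)$ is the least of the four terms on the right. Then (2.4) gives $J(x,y)\le J(y,z)+O(1)$ and $J(z,w)\le J(x,w)+O(1)$. So $d$ satisfies Gromov's four-point condition. Every such metric space embeds isometrically in a geodesic hyperbolic space [BoS, Theorem 4.1].

Fix $t$ with $\tau=\beta(t)>0$. Given $g$, choose $k,l\ge0$ with $k\tau=m(g)+O(1)$ and $l\tau=m(g^{-1})+O(1)$. By (W1), (W2) and (2.2), the element $t^{-k}gt^l$ has uniformly bounded length. Thus, for large $R$, the set $\{\ell\le R\}$ generates $\Gamma$, with word length comparable to $\ell$. Its Cayley graph embeds quasi-isometrically in a hyperbolic space, so it is hyperbolic.

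By (2.2), $t$ is loxodromic. By (2.3), $\ell(t^{-k}gt^k)$ is bounded for $k\ge0$, so every $g$ fixes the attracting point of $t$. ∎

We use three constructions.

**Merging.** Weights can be multiplied by positive constants, and the maximum of two weights with the same $\beta$ is a weight. So any finite family of weights can be replaced by a *reduced* family, one in which no two $\beta_j$ are positively proportional. The sum of the lengths stays comparable.

**Quotients.** If $K\lhd\Gamma$ and $\beta|_K=0$, then $\bar m(gK)=\inf_{x\in K}m(xg)$ defines a weight $(\bar m,\beta)$ on $\Gamma/K$. We write $\bar\ell$ for its length.

**Trees.** For an ascending decomposition $(B,t)$ and $x\in\bigcup_i t^iBt^{-i}$, put

$$\beta(xt^k)=k,\qquad m(xt^k)=\min\{i\ge\max(0,k):x\in t^iBt^{-i}\}.\tag{2.5}$$

In the Bass–Serre tree, $m(g)$ is the height at which the rays from $B$ and $gB$ to the fixed end meet. So this is a weight with $c=0$, and its length is the displacement in that tree.

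**Lemma 2.2.**

1. *Let $E$ have PH (resp. QT), and let $N\lhd E$ have no non-abelian free subgroup. After passing to a finite-index subgroup of $E$, the property is witnessed by cobounded actions in each of which either $N$ has bounded orbits or $E$ fixes a boundary point.*
2. *Suppose $K\lhd E$ has bounded orbits in a cobounded action on a geodesic space $X$. Then $E/K$ acts coboundedly on a graph quasi-isometric to $X$, with comparable displacement.*

*Proof.* (1) By Gromov's classification, an unbounded action of $N$ is horocyclic, lineal or focal. In the first two cases its limit set has one or two points. In the third it has a unique fixed boundary point. In each case $E$ preserves this finite set.

(2) For large $R$, the set $T=\{g:d(o,go)\le R\}$ contains $K$, and the orbit map $\mathrm{Cay}(E,T)\to X$ is a quasi-isometry. Passing to the Cayley graph of $E/K$ changes distances by at most $1$. ∎

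In particular, a finite normal subgroup does not affect either property.

## 3. Simultaneous approximation

In this section $K\lhd E$, and all weights on $E$ satisfy $\beta|_K=0$. Thus

$$m(xg)\le\max\{m(x),m(g)\}+c\qquad(x\in K,\ g\in E).$$

Put $K(r)=\{x\in K:m(x)\le r\}$. We say that the weight has *bounded geometry on $K$* if there is $r_0$ such that each $K(r)$ is covered by finitely many sets $fK(r_0)$ with $f\in K$.

We say that $K$ has *finite entropy in $E$* if, for every $u\in E$,

$$\sup_{F\subset K\text{ finite}}\ \limsup_{k\to\infty}|(Fu)^k|^{1/k}<\infty .$$

**Lemma 3.1.** *If $K$ has finite entropy in $E$, then every weight with $\beta|_K=0$ has bounded geometry on $K$.*

*Proof.* Fix $t$ with $\beta(t)>0$. Given $r$, put $r'=\max\{r,c_t\}+c$, and let $u=t^{-q}$ where $q\beta(t)\ge r'$. By (2.3), $uK(r')u^{-1}\subset K(c_t)$.

Let $F\subset K(r)$ be finite, with $m(f^{-1}f')>c_t+2c$ for all distinct $f,f'\in F$. For $f_i\in F$, write $f_1u\cdots f_ku=xu^k$. Then $x=f_1y$, where $y=ux'u^{-1}$ and $x'$ is the element associated with $f_2,\dots,f_k$. By induction on $k$, we have $y\in K(c_t)$ and $x\in K(r')$.

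If $f_1y=f_1'y'$ for two such expressions, then $m(f_1^{-1}f_1')=m(yy'^{-1})\le c_t+2c$, so $f_1=f_1'$. By induction, $|(Fu)^k|=|F|^k$.

Finite entropy now bounds $|F|$ in terms of $u$. For a maximal $F$ we have $K(r)\subset F\,K(c_t+3c)$. ∎

**Lemma 3.2.** *Let $\mathcal H\neq0$ be a finite-dimensional space of quasimorphisms on $E$. Every non-empty open cone in $\mathcal H^*$ contains an evaluation $\mathrm{ev}_g$ with $g\in E$.*

*Proof.* The evaluations span $\mathcal H^*$, so some $\mathrm{ev}_{h_1},\dots,\mathrm{ev}_{h_d}$ form a basis. Evaluation at $h_1^{k_1}\cdots h_d^{k_d}$ is uniformly close to $\sum k_i\,\mathrm{ev}_{h_i}$. So the evaluations are coarsely dense, while an open cone contains arbitrarily large balls. ∎

Now let $(m_j,\beta_j)$, $1\le j\le p$, be a reduced family of weights with bounded geometry on $K$. Choose an inner product on the span of the $\beta_j$, and rescale the weights so that the $\beta_j$ are unit vectors. They are distinct, so $\langle\beta_j,\beta_i\rangle<\langle\beta_j,\beta_j\rangle$ for $i\ne j$. Lemma 3.2 gives elements $g_j\in E$ and $\theta\in(0,1)$ with

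$$\beta_j(g_j)>0,\qquad 0\ne\beta_i(g_j)<\theta\,\beta_j(g_j)\quad(i\ne j).\tag{3.1}$$

The next step is modelled on the geometric reduction argument of Bieri and Strebel [BSt].

**Lemma 3.3.** *For every $D>0$ there are a finite set $F\subset K$ and a constant $C$ with the following property. If $R\ge C$, $x\in K$ and $m_j(x)\le R$, then some $u=g_j^kfg_j^{-k}$ with $f\in F$ satisfies*

$$m_j(ux)\le R-D,\qquad m_i(u)\le\theta R\quad(i\ne j).$$

*The exponent $k\in[0,CR]$ does not depend on $x$ and is non-decreasing in $R$.*

*Proof.* Let $r_0$ be a bounded geometry constant for all the weights. Let $c_1$ bound the constants in (2.3) for all the weights and all the $g_j$. Put $\tau=\beta_j(g_j)$ and

$$k=\lfloor(R-D-r_0-c_1)/\tau\rfloor,$$

which is non-negative for large $R$. By (2.3),

$$m_j(g_j^{-k}xg_j^k)\le D+r_0+\tau+2c_1 .$$

This bound is independent of $R$ and $x$. So some $f$ in a fixed finite set satisfies $m_j(fg_j^{-k}xg_j^k)\le r_0$. Conjugating back gives $m_j(ux)\le r_0+k\tau+c_1\le R-D$.

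For $i\neq j$, (2.3) gives $m_i(u)\le m_i(f)+\max\{0,k\beta_i(g_j)\}+c_1$. By (3.1), this is at most $\theta R$ for large $R$. ∎

**Proposition 3.4.** *Let $(m_j,\beta_j)$, $1\le j\le p$, be a reduced family of weights with bounded geometry on $K$. There is $R_0$ such that, for any $x_1,\dots,x_p\in K$, some $x\in K$ satisfies $m_j(xx_j)\le R_0$ for all $j$. Consequently, there is a set-theoretic section $s:E/K\to E$ with*

$$\ell_j(s(\bar g))\le\bar\ell_j(\bar g)+O(1)\qquad\text{for all }j\text{ and all }\bar g\in E/K.$$

*Proof.* Rescale as above, let $c$ be a constant for all the weights, and put $D=2pc+1$. Suppose that $m_j(x_j)\le R$ for all $j$, where $R\ge C$ and $(1-\theta)R\ge D$.

For $j=1,\dots,p$ in turn, apply Lemma 3.3 to the $j$-th entry with the bound $R+pc$, and multiply all entries on the left by the resulting $u$. Step $j$ lowers the bound on the $j$-th entry to $R+pc-D$. It raises the bound on each other entry by at most $c$, because $\theta(R+pc)\le R+pc-D$. In particular the bound $R+pc$ holds whenever it is used.

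At the end all the bounds are at most $R+2pc-D=R-1$. Repeating the process proves the first claim.

Given $g\in E$, choose $x_j\in K$ with $m_j(x_j^{-1}g)\le\bar m_j(\bar g)+1$, and let $x$ be as in the first claim. Since $xg=(xx_j)(x_j^{-1}g)$, we have

$$m_j(xg)\le\max\{R_0,\bar m_j(\bar g)+1\}+c.$$

Put $s(\bar g)=xg$ and use $\ell_j=2m_j-\beta_j+O(1)$. ∎

### Proof of Theorem A(2)

The group $N$ has a finite characteristic series in which each factor is finite, torsion abelian of finite rank, or torsion-free abelian of finite rank. By induction and Lemma 2.2(2), we may assume that $N$ is of one of the last two kinds.

Pass to a finite-index subgroup as in Lemma 2.2(1). Let $\ell_0$ be the sum of the displacements of the actions in which $N$ has bounded orbits. The other actions give a reduced family of weights $(m_j,\beta_j)$ such that $\ell_0+\sum\ell_j$ has finite sublevel sets.

Each $\beta_j|_N$ is an $E$-invariant homomorphism. Hence $K=\bigcap_j\ker(\beta_j|_N)$ is normal in $E$, and $N/K$ is central in $E/K$.

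We check that $K$ has finite entropy. Let $u\in E$ act on $K$ by the automorphism $M$. In additive notation,

$$|(Fu)^k|=|F+MF+\dots+M^{k-1}F|.$$

If $K$ is torsion, then $F$ lies in a finite characteristic subgroup, so this number is bounded.

If $K$ is torsion-free, identify $K\otimes\mathbb Q$ with $\mathbb Q^d$. Choose positive integers $q,q_F$ with $qM$ and $q_FF$ integral, and put $\lambda=\max\{1,\|M\|\}$. The sumset lies in $(q_Fq^k)^{-1}\mathbb Z^d$ and in a ball of radius $C_Fk\lambda^k$. So its exponential growth rate is at most $(q\lambda)^d$, independently of $F$.

By Lemma 3.1 and Proposition 3.4, the lengths $\bar\ell_j$, together with the displacements given by Lemma 2.2(2), have a sum with finite sublevel sets on $E/K$. By Lemma 2.1(2), $E/K$ has PH. Theorem TW, applied to the central subgroup $N/K$, shows that $E/N$ has PH. ∎

## 4. Property QT

### Theorem A(1) and necessity in Theorem B

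Let $E$ have QT, and pass to a finite-index subgroup as in Lemma 2.2(1). Fix a finite symmetric generating set $S$, with word length $|\cdot|$.

For a non-zero quasimorphism $\beta$ on $E$, define the *path weight*

$$m_\beta(g)=\inf\ \max_i\beta(x_i),$$

where the infimum is over paths $1=x_0,\dots,x_k=g$ in $\mathrm{Cay}(E,S)$. Concatenating and reversing paths shows that $(m_\beta,\beta)$ is a weight, with $c$ equal to the defect of $\beta$.

Suppose that $E$ fixes a boundary point of one of the quasi-trees, and let $m,\beta,b$ be as in the proof of Lemma 2.1(1). A geodesic $[o,go]$ contains a point where $b\ge m(g)-O(1)$, namely the point near the centre of the triangle $o,go,\xi$. In a quasi-tree, every path from $o$ to $go$ passes uniformly close to that point (the bottleneck property [Ma]). Hence $m\le m_\beta+O(1)$.

Therefore there is a reduced family of path weights $(m_j,\beta_j)$ such that

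$$|g|\preceq\ell_0(g)+\sum_j\ell_j(g).\tag{4.1}$$

Here $\ell_0$ is the sum of the displacements of the quasi-trees in which $N$ has bounded orbits.

**Step 1: the structure of $N$.** We first show that every finitely generated $H\le N$ is amenable.

Let $d$ be the dimension of the span of the $\beta_j|_H$. If $d=0$, then the $m_j$ are bounded on $H$, so $H$ is finite by (4.1).

Otherwise, choose a basis $\Phi=(\phi_1,\dots,\phi_d)$ of this span and elements $h_1,\dots,h_d\in H$ such that $\Phi(h_a)$ is the standard basis vector $\mathbf e_a$. Let $q$ be an integer greater than $d+1$ times the largest defect of the $\phi_a$. For $\sigma\in\{\pm1\}^d$ put $u_\sigma=h_1^{q\sigma_1}\cdots h_d^{q\sigma_d}$. Take a finite symmetric generating set $T$ of $H$ containing all the $h_a$ and $u_\sigma$.

Let $\Omega_R$ be the component of $1$ in the subgraph of $\mathrm{Cay}(H,T)$ spanned by $\{\|\Phi\|_\infty\le R\}$. Each $\beta_j$ is bounded on $\Omega_R$. So is each $m_j$, since $T$-edges are $S$-paths of bounded length. By (4.1), $\Omega_R$ is finite.

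Let $\partial\Omega_R$ be the set of points of $\Omega_R$ with a neighbour outside $\Omega_R$. If $x\in\partial\Omega_R$, then $|\phi_a(x)|\ge R-C$ for some $a$, with $C$ independent of $R$. Choose $\sigma$ with $\sigma_b\phi_b(x)\le0$ for all $b$, and put

$$y_k=xu_\sigma h_a^{k\sigma_a}\qquad(0\le k\le R).$$

Then $\Phi(y_k)$ is within $q$ of $\Phi(x)+q\sigma+k\sigma_a\mathbf e_a$. If $R\ge C+2q$, the latter vector has norm at most $R-q$. So all the $y_k$ lie in $\Omega_R$.

Given $a$, $\sigma$ and the element $y_k$, the value $\phi_a(y_k)$ determines $k$ up to a bounded error, and $k$ then determines $x$. Hence $R\,|\partial\Omega_R|\le C'|\Omega_R|$. So the $\Omega_R$ are Følner sets, and $H$ is amenable.

Thus $N$ is amenable, and each $\beta_j|_N$ is an $E$-invariant homomorphism. Put $L=\bigcap_j\ker(\beta_j|_N)$. By the case $d=0$, $L$ is locally finite. The group $N/L$ is torsion-free and central in $E/L$. In particular, $L$ is the set of torsion elements of $N$.

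**Step 2: bounded geometry on $L$.** Each $\beta_j$ is constant on the cosets of $L$. The definition of path weights therefore gives the exact relations

$$m_j(xy)\le\max\{m_j(x),m_j(y)\},\qquad m_j(x^{-1})=m_j(x)\qquad(x,y\in L).\tag{4.2}$$

Let $u\in E$ and let $F\subset L$ be finite. Each element of $(Fu)^ku^{-k}$ is a product of elements $u^ifu^{-i}$ with $0\le i<k$ and $f\in F$. Since $m_j\preceq|\cdot|$, the relations (4.2) and (4.1) bound its word length by $Ck|u|+C_F$, where $C$ does not depend on $F$.

Balls in $E$ grow at most exponentially, so $L$ has finite entropy. By Lemma 3.1, every $m_j$ has bounded geometry on $L$.

**Step 3: ascending decompositions.** If $m_j$ is bounded on $L$, then $L$ has bounded orbits in the corresponding quasi-trees. Add their displacements to $\ell_0$ and discard $j$. Then (4.1) still holds, and $\ell_0$ is still bounded on $L$.

Let $(m,\beta)$ be one of the remaining weights. By (4.2) and Step 2, the sets $L(r)$ with $r\ge r_0$ are mutually commensurable subgroups. For each $g\in E$, (2.1) gives

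$$L(r+\beta(g)-3c)\le gL(r)g^{-1}\le L(r+\beta(g)+3c)\qquad\text{for all large }r.$$

So $E$ commensurates these subgroups, and we have the modular homomorphism

$$\Delta:E\to\mathbb R,\qquad \Delta(g)=\log\frac{[gUg^{-1}:U\cap gUg^{-1}]}{[U:U\cap gUg^{-1}]}.$$

It is independent of the choice of $U=L(r)$. Since $m$ is unbounded on $L$, for every $\eta>0$ there are arbitrarily large $r$ with $L(r+\eta)\ne L(r)$. Hence

$$\beta(g)>3c\ \Longrightarrow\ \Delta(g)\ge\log2.\tag{4.3}$$

Fix $h$ with $\beta(h)>3c$. Applying (4.3) to $g^{na}h^{nb}$ for large $n$ shows that, for integers $a,b$,

$$a\beta(g)+b\beta(h)>0\ \Longrightarrow\ a\Delta(g)+b\Delta(h)>0.$$

It follows that $\beta(g)/\beta(h)=\Delta(g)/\Delta(h)$ for all $g$. So $\beta$ is a homomorphism and $c=0$. Now (4.3) shows that $\beta(E)$ is discrete. Rescale so that $\beta(E)=\mathbb Z$.

Choose $t$ with $\beta(t)=1$ and an integer $r\ge\max\{m(t),r_0+1\}$. Since $c=0$, the set $B=\{g\in\ker\beta:m(g)\le r\}$ is a subgroup. By (2.1),

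$$t^kBt^{-k}=\{g\in\ker\beta:m(g)\le r+k\}\qquad(k\ge-1).$$

Thus $(B,t)$ is an ascending decomposition, and

$$[L\cap B:L\cap t^{-1}Bt]=[L(r):L(r-1)]<\infty.$$

Do this for every remaining $j$. The group $L\cap\bigcap_jB_j$ is finite by (4.1). This proves (b).

**Step 4: the quotient.** Let $m'_j$ be the weight (2.5) of $(B_j,t_j)$. It has bounded geometry on $L$. For $x\in\ker\beta_j$,

$$m_j(xt_j^k)\le\max\{m_j(x),m_j(t_j^k)\}\le m_j'(xt_j^k)+O(1).$$

So (4.1) holds with the lengths $\ell'_j$ of these weights. By (2.5), the quotient weight $\bar m'_j$ is the weight of the ascending decomposition $(B_jL/L,\,t_jL)$ of $E/L$. Hence $\bar\ell'_j$ is the displacement of a cobounded action on a tree.

By Lemma 2.2(2), $\ell_0$ is comparable to a sum $\bar\ell_0$ of displacements of cobounded actions of $E/L$ on quasi-trees. With the section $s$ of Proposition 3.4,

$$|\bar g|\le|s(\bar g)|\preceq\bar\ell_0(\bar g)+\sum_j\bar\ell'_j(\bar g)\qquad(\bar g\in E/L).$$

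So $E/L$ has QT. Theorem TW, applied to $1\to N/L\to E/L\to E/N\to1$, now gives (a) and shows that $G$ has QT. ∎

### Sufficiency in Theorem B

By (a) and Theorem TW, $E/L$ has QT. If $p=0$, then $L$ is finite and we are done.

Otherwise take the weights (2.5) of the given decompositions, and merge them into a reduced family $(m_j,\beta_j)$. We have $c=0$, and $\beta_j|_L=0$ because $L$ is torsion. By (b), each subgroup $\{x\in L:m_j(x)\le r\}$ contains $\{x\in L:m_j(x)=0\}$ with finite index. So the weights have bounded geometry on $L$. Also by (b), the function $\|x\|=\max_jm_j(x)$ has finite sublevel sets on $L$. Rescale the weights as in Section 3.

We claim that $|x|\preceq\|x\|$ on $L$. Let $\|x\|\le R$ with $R$ large, and fix $j$. Apply Lemma 3.3 repeatedly, with $D=1$ and the bounds $R,R-1,\dots$, until the bound is at most $\theta R$. Since $c=0$, this gives $w=u_n\cdots u_1\in L$, with $n\le R+1$, such that

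$$m_j(wx)\le\theta R,\qquad m_i(wx)\le\max\{m_i(x),\theta R\}\quad(i\ne j).$$

Here $u_a=g_j^{k_a}f_ag_j^{-k_a}$, where the $f_a$ lie in a fixed finite set and the $k_a\in[0,CR]$ are monotone. The powers of $g_j$ telescope, so $|w|\le C'R$.

Doing this for each $j$ in turn gives $w'\in L$ with $|w'|\le pC'R$ and $\|w'x\|\le\theta R$. Iterate until a fixed finite set is reached, and sum the geometric series. This proves the claim.

Finally, write any $g\in E$ as $g=xh$, with $x\in L$ and $|h|=|\bar g|$. Then $\ell_j(x)\preceq\ell_j(g)+|\bar g|$, so

$$|g|\preceq|\bar g|+\sum_j\ell_j(g).$$

The Bass–Serre trees, together with the quasi-trees for $E/L$, show that $E$ has QT. ∎

## 5. Property PH with abelian kernel

We may factor out the torsion of $A$, and so assume that $A=\mathbb Z^n\subset V=\mathbb R^n$.

For certain abelian-by-cyclic groups, Abbott, Balasubramanya and Rasmussen [ABR] related hyperbolic actions to invariant subspaces. The next lemma gives such a relation for an arbitrary ambient group.

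**Lemma 5.1.** *Let $(m,\beta)$ be a weight on $E$ with $\beta|_A=0$. There is an $E$-invariant subspace $W\le V$ such that:*

1. *a subset of $A$ is $m$-bounded if and only if its image in $V/W$ is bounded;*
2. *every $t$ with $\beta(t)>0$ is expanding on $V/W$.*

*Proof.* Put $\nu(v)=m(\lfloor v\rfloor)$, where the floor is taken coordinatewise. Then

$$\nu(v\pm w)\le\max\{\nu(v),\nu(w)\}+O(1).$$

In particular, adding a vector from a $\nu$-bounded set changes $\nu$ by a bounded amount.

Let $W$ be the set of $v$ such that $\nu$ is bounded on $\mathbb Rv$. It is a subspace, and by choosing a basis we see that $\nu$ is bounded on $W$. It is invariant by (2.1). Repeated halving gives

$$\nu(v)\le C\log(2+\|v\|_{V/W}).\tag{5.1}$$

Let $\beta(t)>0$. Let $M$ be the matrix of a positive power $t^q$ with $\tau=q\beta(t)\ge c_t+c$. We claim that

$$\big|\nu(M^{-k}v)-\max\{0,\nu(v)-k\tau\}\big|\le C_1\qquad(v\in V,\ k\ge0).\tag{5.2}$$

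For $v\in A$ this follows from (2.3), applied in both directions. So it suffices to bound $\nu(M^{-k}v)$ uniformly for $v\in[0,1)^n$. Put $a_k=\lfloor M^{-k}v\rfloor$. Then $a_{k+1}-M^{-1}a_k$ lies in a fixed finite subset of $A$. Hence

$$m(a_{k+1})\le\max\{m(a_k)-\tau+c_t+c,\ C\}\le\max\{m(a_k),C\},$$

and (5.2) follows.

The set $W'=\{v:\sup_{k\ge0}\nu(M^kv)<\infty\}$ is a subgroup. Applying (5.2) to $M^kv$ for large $k$ shows that $\nu\le C_1$ on $W'$. So for $v\in W'$, the function $\nu$ is bounded on $\mathbb Zv$, and hence on $\mathbb Rv$. Thus $W'\subset W$.

Let $v\notin W$. Then there is $k_0$ such that $\nu(M^{k_0}v')>C_1$ for all $v'$ close to $v$ modulo $W$. By (5.2), $\nu(M^kv')>(k-k_0)\tau$ for all $k\ge k_0$. So for every compact $\Sigma\subset(V/W)\setminus\{0\}$,

$$\nu(M^kv)\ge k\tau-C_\Sigma\qquad(v+W\in\Sigma,\ k\ge0).\tag{5.3}$$

By (5.1) and (5.3), every non-zero vector of $V/W$ grows exponentially under $M$. This proves (2).

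It follows that every large vector of $V/W$ has the form $M^kv$ with $v$ in a fixed compact annulus, and that $k$ tends to infinity with the norm of the vector. Now (5.1) and (5.3) give (1). ∎

The next lemma adapts the confining subsets of Caprace, Cornulier, Monod and Tessera [CCMT, §4] to extensions.

**Lemma 5.2.** *Let $1\to U\to\tilde E\to G\to1$ be an extension by a finite-dimensional real representation $\rho$, with a section $s$ and its cocycle $\omega$. Let $(m,\beta)$ be a weight on $G$ such that $\rho$ and $\omega$ are bounded on $\ell$-bounded sets. Suppose that some element with $\beta>0$ is expanding on $U$.*

*Call a subset of $\tilde E$ small if it lies in $\{v\,s(g):\|v\|\le R,\ \ell(g)\le R\}$ for some $R$. Then $\tilde E$ has a weight $(\tilde m,\beta)$ for which every set of bounded length is small.*

*Proof.* By hypothesis, products and inverses of small sets are small. Let $t\in\tilde E$ have $\tau=\beta(t)>0$ and act on $U$ by an expanding map $M$. Choose the norm so that $\|M^{-1}\|<1$.

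*Claim. There is a small set $Q$ such that every small $P\subset\{|\beta|\le\tau+c\}$ satisfies $t^{-i}Pt^i\subset Q$ for all large $i$.*

By (2.3), for large $i$ the image of $t^{-i}Pt^i$ in $G$ lies in an $\ell$-bounded set $P_0$ that does not depend on $P$. The set $t^{-1}s(P_0)t$ is small. So from then on, the $U$-coordinates of the successive conjugates satisfy $\|v_{i+1}\|\le\|M^{-1}\|\,\|v_i\|+C$, with $C$ independent of $P$. This proves the claim.

For $x\in\tilde E$ put $k(x)=\lfloor\beta(x)/\tau\rfloor$ and $x_i=t^{-i}xt^{\,i-k(x)}$. Then $|\beta(x_i)|\le\tau+c$ and $x_{i+1}=t^{-1}x_it$. Let $\mu(x)$ be the least integer $i\ge\max\{0,k(x)\}$ such that $x_{i'}\in Q$ for all $i'\ge i$. It exists by the claim. We have the identities

$$(xy)_i=x_i\,y_{i-k(x)}\,t^{\,k(x)+k(y)-k(xy)},\qquad (x^{-1})_{i-k(x)}=(x_i)^{-1}\,t^{-k(x)-k(x^{-1})},$$

in which the exponents of $t$ are uniformly bounded.

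Take $i=\max\{\mu(x),k(x)+\mu(y)\}$ in the first identity and $i=\mu(x)$ in the second. The right-hand sides then lie in a fixed small set, so the claim gives

$$\mu(xy)\le\max\{\mu(x),k(x)+\mu(y)\}+O(1),\qquad \mu(x^{-1})\le\mu(x)-k(x)+O(1).$$

Applying the second inequality also to $x^{-1}$, we see that $\tilde m=\tau\mu$ satisfies (W1) and (W2).

On a set of bounded length, both $\mu$ and $k$ are bounded. Such a set is small, since $x\in t^{\mu(x)}Q\,t^{\,k(x)-\mu(x)}$. ∎

### Proof of Theorem C

*Necessity.* The group $G$ has PH by Theorem A(2). Pass to a finite-index subgroup of $E$ as in Lemma 2.2(1). This does not change $V$, and it replaces $e$ by its restriction to a finite-index subgroup $G_0$. The actions in which $A$ has unbounded orbits give a reduced family of weights.

First consider the weights with $\beta|_A\ne0$. Choose $t\in A$ with $\beta(t)>0$ and let $k\to-\infty$ in (2.3). As $A$ is abelian, we get $m(a)\le|\beta(a)|+c_t$ for $a\in A$.

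Among these quasimorphisms, choose some whose restrictions to $A$ form a basis of the span of all their restrictions. They define a map $\Phi:E\to U_0=\mathbb R^d$ of bounded defect. Its restriction to $A$ extends to a linear surjection $V\to U_0$, which is equivariant for the trivial action on $U_0$. For any section $s$, the cocycle $\Phi(s(g)s(h)s(gh)^{-1})$ is within bounded distance of the coboundary of $\Phi\circ s$. So the image of $e$ in $H^2(G_0;U_0)$ is bounded.

Let $(m_j,\beta_j)$, $1\le j\le p$, be the weights with $\beta_j|_A=0$, and let $U_j=V/W_j$ be given by Lemma 5.1. We show that the map

$$V\longrightarrow U_0\oplus\dots\oplus U_p$$

is an isomorphism.

If its kernel contained a line, then the infinitely many points of $A$ near that line would have bounded displacement in every factor. This contradicts properness, so the map is injective.

For distinct $i,j\ge1$, Lemma 3.2 gives $g$ with $\beta_i(g)>0>\beta_j(g)$. Then $g$ is expanding on $U_i$, while $g^{-1}$ is expanding on $U_j$. Also, no $U_j$ with $j\ge1$ has a trivial composition factor. So no two of $U_0,\dots,U_p$ share a composition factor. Since $V$ surjects onto each of them, the Jordan–Hölder theorem gives $\dim V\ge\sum\dim U_j$. So the map is surjective.

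This gives the decomposition, and (i) holds. For $j\ge1$, let $Y_j$ be the space given by Lemma 2.1(2) for the quotient weight $\bar m_j$. Choose a section $s$ with $m_j(s(g))\le\bar m_j(g)+1$.

Let $g,h$ range over an $\bar\ell_j$-bounded set, and let $a$ range over a basis of $A$. The elements $s(g)as(g)^{-1}$ and $s(g)s(h)s(gh)^{-1}$ then have bounded length $\ell_j$. By Lemma 5.1, they are bounded in $U_j$. This proves (ii).

*Sufficiency.* We may assume that $G=G_0$ and that PH is witnessed by actions of $G$ itself. Let $E\to\tilde E_j$ be the pushout of the extension along $A\to V_j$. Every cocycle representing $e_j$ comes from a section of $\tilde E_j$.

For $j\ge1$, apply Lemma 2.1(1) to $Y_j$, then apply Lemma 5.2, and pull the weight back to $E$. Every subset of $A$ of bounded length for this weight is bounded in $V_j$.

For $j=0$, take a section of $\tilde E_0$ with bounded cocycle. The $V_0$-coordinate is then a map of bounded defect. Homogenising its components gives quasimorphisms $\phi$ on $E$ that extend the coordinates of $A\to V_0$. Each gives a weight $(\max\{0,\phi\},\phi)$, of length $|\phi|$.

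Take the actions given by Lemma 2.1(2) for all these weights, together with the actions of $G$. A subset of $E$ of bounded displacement has finite image in $G$. It is therefore a finite union of translates of subsets of $A$ that are bounded in every $V_j$. So it is finite, and $E$ has PH. ∎

**Corollary 5.3.** *For $M\in GL_n(\mathbb Z)$, the group $\mathbb Z^n\rtimes_M\mathbb Z$ has PH if and only if $M$ has finite order on the sum of its generalised eigenspaces with eigenvalues of modulus $1$.*

*Proof.* In Theorem C, $M$ has no eigenvalue of modulus $1$ on $V_j$ for $j\geq1$, and a power of $M$ is trivial on $V_0$. This gives necessity. Conversely, let $V_1,V_2$ be the expanding and contracting subspaces, and let $Y_1=Y_2=\mathbb R$. ∎

**Example 5.4.** The cocycle condition in (ii) cannot be omitted. Let $\mathcal O=\mathbb Z[\sqrt2]$ and $u=3+2\sqrt2$. Let $H=\mathcal O^3$ with the Heisenberg product

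$$(x,y,z)(x',y',z')=(x+x',y+y',z+z'+xy').$$

For $b=\pm1$, let $E_b=H\rtimes\langle t\rangle$, where $t$ acts by $(x,y,z)\mapsto(u^2x,u^by,u^{2+b}z)$. Let $A$ be the centre of $H$, and put $G_b=E_b/A$. By Corollary 5.3, both $G_b$ and the split extension $A\rtimes G_b$ have PH. The class of $E_b$ is represented by

$$\omega((x,y)t^k,(x',y')t^{k'})=xu^{bk}y'.$$

*The group $E_1$ has PH.* For each real embedding $\sigma$ of $\mathcal O$, apply Lemma 5.2 to the corresponding group $\mathbb R^2\rtimes\mathbb Z$. This gives a weight on $G_1$ on whose bounded sets $\sigma(x)$, $\sigma(y)$ and $k$ are bounded. So (ii) holds for both eigenlines of $V$.

*The group $E_{-1}$ does not have PH.* Otherwise (ii) would hold for the eigenline of some $\sigma$, with a loxodromic element $g$ of $t$-exponent $q\ne0$. Choose non-zero $(x,0),(0,y)$ in $G_0$. By (2.3), the elements $X_k=g^{-k}(x,0)g^k$ and $X'_l=g^{-l}(0,y)g^l$, with $k,l\ge0$, have bounded displacement. They commute and act trivially on $V$. So every representing cocycle $\omega'$ satisfies

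$$\omega'(X_k,X'_l)-\omega'(X'_l,X_k)=\sigma\big(xy\,u^{q(l-2k)}\big),$$

which is unbounded.

## 6. Sharpness and the questions of Tao and Wan

**Proposition 6.1.** *Let $H$ be a countable group and let $d\ge1$. Every subgroup of $H\wr\mathbb Z^d$ that maps onto $\mathbb Z^d$ has PH, witnessed by $2d$ focal or lineal actions.*

*Proof.* Choose a symmetric subadditive length function $|\cdot|:H\to\mathbb Z_{\ge0}$ that has finite balls and vanishes only at $1$. Let $\beta$ be a coordinate of $\mathbb Z^d$ or its negative, and put

$$m(f,v)=\log_2\Big(1+2^{\beta(v)}+\sum_{w\in\mathbb Z^d}2^{\beta(w)}|f(w)|\Big).$$

Then $2^{m(gh)}\le2^{m(g)}+2^{\beta(g)+m(h)}$ and $m(g^{-1})=m(g)-\beta(g)$. So $(m,\beta)$ is a weight on the subgroup.

A bound on all $2d$ of these weights bounds $v$ and all the numbers $2^{\|w\|_\infty}|f(w)|$. This leaves only finitely many pairs $(f,v)$. Now apply Lemma 2.1(2). ∎

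**Sharpness of Theorem A.** The integral Heisenberg group has neither PH nor QT [TW, §4.1].

It is a quotient of $F_2$, which has QT. So Theorem A(1) fails for every subgroup-closed class of kernels that contains a group with a non-abelian free subgroup.

It is also the quotient of the free metabelian group of rank $2$ by an abelian normal subgroup. That group has PH, by Proposition 6.1 and the Magnus embedding into $\mathbb Z^2\wr\mathbb Z^2$. So the rank hypothesis in Theorem A(2) cannot be dropped.

### Proof of Theorem D

Parts (1), (2) and (4) follow from Proposition 6.1. The group $\mathbb Q\wr\mathbb Z$ is not finitely generated. The group $F_2\wr\mathbb Z$ is finitely generated and not amenable. If $H$ is the integral Heisenberg group, then $H$ is undistorted in $H\wr\mathbb Z$, so its centre is quadratically distorted there.

For (3), the Leary–Minasyan group $\mathcal L$ is the HNN extension of $A=\mathbb Z[i]$ with relations

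$$tzt^{-1}=\lambda z\quad\text{for }z\in(2-i)A,\qquad \lambda=\frac{2+i}{2-i}.$$

It is quasi-isometric to $F_5\times\mathbb Z^2$ [LM], which has PH. Every element of $\mathcal L$ acts on a finite-index subgroup of $A$ by a power of $\lambda$. The number $\lambda$ has modulus $1$ and is not a root of unity.

Let a finite-index subgroup $\Gamma\le\mathcal L$ act coboundedly on a hyperbolic space. It suffices to show that $A'=A\cap\Gamma$ has bounded orbits.

Suppose not. The limit set of $A'$ then has one or two points. It is $\Gamma$-invariant, because $A'$ is commensurated. After passing to a subgroup of index at most $2$, Lemma 2.1(1) gives a weight $(m,\beta)$. The homomorphism $\beta|_{A'}$ extends to a real linear form on $\mathbb C$ that is invariant under a non-trivial rotation. So $\beta|_{A'}=0$. By (W1) and repeated halving,

$$m(z)\le C\log(2+|z|)\qquad(z\in A').$$

Choose $h$ with $\beta(h)>0$, and a power $g$ of $h$ with $\beta(g)\ge c_h+c+1$. There are a finite-index subgroup $A''\le A'$ and a number $\kappa$ with $|\kappa|=1$ such that $g^{-1}zg=\kappa z\in A'$ for all $z\in A''$.

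Every $x\in A'$ can be written as $x=\kappa z+f$, with $z\in A''$ and $f$ in a fixed finite set. By (2.3) and (W1),

$$|z|\le|x|+C',\qquad m(x)\le\max\{m(z)-1,\ C'\}.$$

Iterating $k$ times gives

$$m(x)\le\max\{C\log(2+|x|+C'k)-k,\ C'\}.$$

Letting $k\to\infty$, we get $m(x)\le C'$ for all $x\in A'$. So $A'$ has bounded orbits, a contradiction. ∎
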